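\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}\def\D{\mathbb D}
\def\F{\mathscr F}\def\L{\mathscr L}\def\PO{\mathscr P_O}
\def\d{\mathrm d}\def\e{\mathrm e}\def\1{{\bf 1}}
\def\<{\langle}\def\>{\rangle}
\allowdisplaybreaks

\title{\bf Killed Distribution Dependent SDE\\ by One Barrier Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of F.-Y. Wang's theorem on well-posedness and Lipschitz dependence on the initial distribution for killed distribution dependent SDEs. The boundary analysis reduces to the fact that one explicit function of the distance to the boundary is superharmonic. The main theorem concerns monotone coefficients. The same function handles singular coefficients with distribution dependent noise, and one Picard iteration serves for these two cases and for the case of distribution independent noise. Examples show where the original statements need a correction.
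\end{abstract}

\noindent AMS subject Classification: 60H10, 60J60.\\
Keywords: Killed distribution dependent SDE, nonlinear Dirichlet problem, barrier function, well-posedness.

\section{Introduction}

A diffusion which is stopped at the boundary of a domain, and whose coefficients depend on the law of its surviving part, represents a nonlinear Fokker--Planck equation with Dirichlet condition. Models of this kind appear in \cite{CHS,CF,HL}. Wang \cite{W} proved well-posedness and Lipschitz dependence on the initial distribution for general coefficients, allowing the noise to depend on the distribution. See \cite{WZ} for later gradient estimates when it does not. Our aim is a simpler proof of Wang's theorem.

Let $O\subsetneq\R^d$ be open and connected, let $\rho$ be the distance to $\partial O$, and let $\PO$ be the set of sub-probability measures on $O$. The $O$-distribution of an $\bar O$-valued random variable $\xi$ is $\L^O_\xi:=\P(\xi\in O\cap\cdot)$. The coefficients $b$ and $\sigma$ are measurable maps from $[0,T]\times O\times\PO$ to $\R^d$ and $\R^d\otimes\R^m$. We keep the standing assumption of \cite{W}:
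\begin{equation}\label{SA}
\int_0^T\mu_t\big(|b_t(\cdot,\mu_t)|+\|\sigma_t(\cdot,\mu_t)\|^2\big)\d t<\infty
\end{equation}
whenever $\mu_t\in\PO$ and $t\mapsto\mu_t(f)$ is continuous for all $f\in C_b(O)$. With $W$ an $m$-dimensional Brownian motion and $\tau(X)$ the hitting time of $\partial O$, the equation is
\begin{equation}\label{E}
\d X_t=\1_{\{t<\tau(X)\}}\big\{b_t(X_t,\L^O_{X_t})\d t+\sigma_t(X_t,\L^O_{X_t})\d W_t\big\},\quad t\in[0,T].
\end{equation}
Write $a:=\sigma\sigma^*$ and $L_{t,\mu}:=\frac12{\rm tr}\{a_t(\cdot,\mu)\nabla^2\}+b_t(\cdot,\mu)\cdot\nabla$. Define
\begin{equation}\label{W}
\W_1(\mu,\nu):=\inf\E|\xi-\eta|,\qquad \hat\W_1(\mu,\nu):=\inf\E[1\wedge|\xi-\eta|],
\end{equation}
where $\xi,\eta$ range over $\bar O$-valued random variables with $O$-distributions $\mu,\nu$. For a continuous function $V\ge1$, let $\PO^V:=\{\mu\in\PO:\mu(V)<\infty\}$ and $\|\mu-\nu\|_V:=\sup_{|f|\le V}|\mu(f)-\nu(f)|$. We use three choices of a weight $V$ and a distance $\D$ on $\PO^V$:
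\begin{enumerate}
\item $V=1$ and $\D=\hat\W_1$, on $\PO$;
\item $V=\sqrt{1+|\cdot|^2}$ and $\D=\W_1$, on $\PO^1:=\{\mu\in\PO:\|\mu\|_1:=\mu(|\cdot|)<\infty\}$;
\item a general $V$ and $\D(\mu,\nu)=\|\mu-\nu\|_V$.
\end{enumerate}

\begin{defn}
A \emph{flow} is a measurable map $\mu:[0,T]\to\PO$ with $\sup_t\mu_t(V)<\infty$. Equation \eqref{E} is \emph{well-posed in} $\PO^V$ if the following holds on every filtered space carrying $W$. For each $\F_0$-measurable $X_0$ with $\gamma:=\L^O_{X_0}\in\PO^V$, there is exactly one solution whose $O$-distributions form a flow, and this flow depends only on $\gamma$. It is denoted by $P_t^{D*}\gamma$.
\end{defn}

\paragraph{Remark 1.1.} (1) The displayed definitions in \cite{W} omit the factor $\frac12$ in $L_{t,\mu}$ and integrate the transport cost over $O\times O$. The proofs there use the definitions above (for $\hat\W_1$ see also \cite{WZ}), as well as the boundedness of $\mu_t(V)$.

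(2) For any solution, $t\mapsto\L^O_{X_t}(f)=\E f(X_t)$ is continuous when $f\in C_b(\bar O)$ vanishes on $\partial O$. We understand the weak continuity asserted in \cite{W} in this sense. It can fail for $f=1$, see Remark 2.1(1).

(3) Neither $\W_1$ nor $\hat\W_1$ is a metric in general. On $O=(0,1)$, the measures $\delta_\varepsilon$ and $\delta_{1-\varepsilon}$ are at distance $1-2\varepsilon$ from each other and at distance $\varepsilon$ from $0$. So we avoid the triangle inequality and Banach's fixed point theorem.

\medskip

The main theorem is \cite[Theorem 2.1]{W}, which is Theorem \ref{T21} below. Its difficulty is that two nearby paths are killed at different times. Wang stops both when the first is killed, and then follows the survivor by a coupling by projection. The resulting cost is estimated with the strong Markov property, three auxiliary functions, a bound on a mean exit time and a bound on an exit probability.

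We keep Wang's stopping time and replace these estimates by one observation: for large $k$, the function
$$h=1-(1-\rho/r_0)_+^k$$
is superharmonic in all of $O$ and comparable to $1\wedge\rho$. Optional stopping then gives the estimate, see Lemma \ref{L22}. Barriers built from the distance function are classical \cite[Chapter 14]{GT}, and related comparisons of two exit times appear in \cite{BGG,Do}.

We first collect three elementary tools. Constants $C$ may change from line to line. Unless indicated, they do not depend on initial values or flows. The letter $M$ denotes continuous local martingales.

On $\bar O\times\bar O$, put $c(x,y):=|x-y|$ if $x,y\in O$, and $c(x,y):=\rho(x)+\rho(y)$ otherwise. Thus $\partial O$ acts as a reservoir of mass, as in \cite{FG}. The first assertion below is a static form of Wang's projection.

\begin{lem}\label{L11}
\begin{enumerate}
\item[$(1)$] The infima in \eqref{W} do not change if $|\xi-\eta|$ is replaced by $c(\xi,\eta)$.
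\item[$(2)$] In all three cases, $\D$ is jointly lower semicontinuous for vague convergence on $O$, and
$$\D(\mu,\nu)\le C\{\mu(V)+\nu(V)\},\qquad |\mu(f)-\nu(f)|\le C_f\D(\mu,\nu),\quad f\in C_c^1(O).$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Clearly $c(x,y)\le|x-y|$. Conversely, let $(z_j)$ be dense in $\partial O$. Where $\xi$ and $\eta$ both lie on $\partial O$, move both to $z_1$. Where only one does, move it to the first $z_j$ within distance $c(\xi,\eta)+\varepsilon$ of the other. The $O$-distributions are unchanged.

(2) The inequalities follow from (1) and the definitions. Let $O^*$ be the one-point compactification of $O$, and send $\partial O$ to the added point. Vague convergence becomes weak convergence of probability measures on $O^*$. The cost $c$ is lower semicontinuous on $O^*\times O^*$, because $\liminf|x_n-y_n|\ge\rho(x)$ if $x_n\to x\in O$ and $y_n$ leaves every compact subset of $O$. Taking a weak limit of nearly optimal couplings proves the claim for $\W_1$ and $\hat\W_1$. Finally, $\|\mu-\nu\|_V$ is the supremum of $\mu(f)-\nu(f)$ over $f\in C_c(O)$ with $|f|\le V$.
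\end{proof}

For a flow $\mu$, consider the frozen equation
\begin{equation}\label{EM}
\d X_t=\1_{\{t<\tau(X)\}}\big\{b_t(X_t,\mu_t)\d t+\sigma_t(X_t,\mu_t)\d W_t\big\}.
\end{equation}
Suppose that it always has a pathwise unique strong solution. Then it is unique in law, and paths starting on $\partial O$ stay there. Hence $(\Phi_\gamma\mu)_t:=\L^O_{X_t}$ depends only on $\mu$ and $\gamma=\L^O_{X_0}$.

\begin{thm}\label{T12}
In this situation, assume the following.
\begin{enumerate}
\item[$(H_1)$] There are $C_0>0$ and $0\le K\in L^1([0,T])$ such that, for all $\gamma\in\PO^V$ and all flows $\mu$,
$$(\Phi_\gamma\mu)_t(V)^2\le C_0\gamma(V)^2+\int_0^tK(s)\mu_s(V)^2\d s.$$
\item[$(H_2)$] For each $\gamma\in\PO^V$ and $N>0$ there are $r\ge1$ and $0\le K_N\in L^1([0,T])$ such that, for all flows with $\mu_t(V),\nu_t(V)\le N$ on $[0,T]$,
$$\D\big((\Phi_\gamma\mu)_t,(\Phi_\gamma\nu)_t\big)^r\le\int_0^tK_N(s)\D(\mu_s,\nu_s)^r\d s.$$
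\end{enumerate}
Then \eqref{E} is well-posed in $\PO^V$, and $\sup_t(P_t^{D*}\gamma)(V)\le C\gamma(V)$.
\end{thm}

\begin{proof}
We must show that $\Phi=\Phi_\gamma$ fixes exactly one flow. Let $\mathscr C$ be the set of flows with $\mu_t(V)^2\le C_0\gamma(V)^2\exp\int_0^tK(s)\d s$. It is closed under pointwise vague limits. By $(H_1)$ and Gronwall's inequality, it is $\Phi$-invariant and contains every fixed point. Since $\D$ is bounded on $\mathscr C$, iterating $(H_2)$ gives
$$\D\big((\Phi^n\mu)_t,(\Phi^n\nu)_t\big)\le\varepsilon_n:=C_N\big(\|K_N\|_{L^1}^n/n!\big)^{1/r}\to0,\qquad\mu,\nu\in\mathscr C.$$
This proves uniqueness. The flows $\mu^n:=\Phi^n0$ satisfy $\D(\mu_t^n,\mu_t^j)\le\varepsilon_n$ for $j\ge n$. By Lemma \ref{L11}(2), they converge vaguely to some $\mu\in\mathscr C$, and $\D(\mu^n_t,\mu_t)\le\varepsilon_n$. Now $(H_2)$ gives $\D(\mu_t^{n+1},(\Phi\mu)_t)\to0$, so $\Phi\mu=\mu$.
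\end{proof}

The last tool is a standard form of Gronwall's inequality.

\begin{lem}\label{L13}
Let $Z\ge0$ be a continuous semimartingale with
$$\d Z_t\le\kappa_t(Z_t+\varphi_t^2)\d t+\d M_t,$$
where $\varphi$ is bounded, measurable and deterministic, and $\kappa\ge0$ is progressive with $A_t:=\int_0^t\kappa_s\d s<\infty$.
\begin{enumerate}
\item[$(1)$] For every stopping time $R\le t$,
$$\E\big[\sqrt{Z_t}\,\big|\F_R\big]^2\le\E\big[\e^{A_t-A_R}\big|\F_R\big]\bigg(Z_R+\E\bigg[\int_R^t\kappa_s\varphi_s^2\d s\bigg|\F_R\bigg]\bigg).$$
\item[$(2)$] If $Z>0$, $\kappa$ is deterministic and $\d\<M\>_t\le\kappa_t(Z_t+\varphi_t^2)^2\d t$, then for $p\ge1$,
$$\E\Big[\sup_{t\le T}Z_t^{p/2}\Big|\F_0\Big]\le C(p,A_T)\big(Z_0+\|\varphi\|_\infty^2\big)^{p/2}.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) After time $R$, the drift of $\e^{A_R-A_s}Z_s$ is at most $\kappa_s\varphi_s^2$. Localize, apply Fatou's lemma, and then the Cauchy--Schwarz inequality.

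(2) Let $U:=Z+\|\varphi\|_\infty^2$ and $M':=\int_0^\cdot U^{-1}\d M$. Then $\log U_t\le\log U_0+A_T+M_t'$ and $\<M'\>_T\le A_T$. So $\sup M'$ is dominated by the maximum on $[0,A_T]$ of a Brownian motion independent of $\F_0$.
\end{proof}

We say that $V$ is a \emph{Lyapunov weight} if, for every solution of \eqref{EM}, the hypotheses of Lemma \ref{L13}(2) hold with $\varphi_t=\mu_t(V)$, a fixed $\kappa$, and some $Z$ with $C^{-1}V(X)^2\le Z\le CV(X)^2$. In that case $(H_1)$ holds: take the square root in Lemma \ref{L13}(1) with $R=0$, multiply by $\1_O(X_0)\ge\1_O(X_t)$, and take expectations. If $(H_2)$ also holds, Theorem \ref{T12} and Lemma \ref{L13}(2) show that the solution of \eqref{E} satisfies
\begin{equation}\label{MV}
\E\Big[\sup_{t\le T}V(X_t)^p\Big|\F_0\Big]\le C_p\{V(X_0)+\gamma(V)\}^p,\qquad p\ge1.
\end{equation}

Section 2 treats monotone coefficients, and the proof of the main theorem is complete in Subsection 2.1. Sections 3 and 4 treat the two singular cases of \eqref{E} considered in \cite{W}. There we follow the known uses of the Zvonkin and Girsanov transforms \cite{HW,Ren,W}. Two statements of \cite{W} in these cases need a correction, see Remarks 3.2 and 4.1.

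\section{Monotone coefficients}

\subsection{The distance $\hat\W_1$}

Let $O_N:=\{x\in O:|x|\le N\}$ and $\partial_rO:=\{x\in\bar O:\rho(x)\le r\}$. The assumptions are those of \cite{W}, except that the integrability in $(A_1)$ is required only at the zero measure.

\begin{enumerate}
\item[$(A_1)$] The coefficients are continuous in $x$, and $\int_0^T\sup_{O_N}\{|b_t(\cdot,0)|+\|\sigma_t(\cdot,0)\|^2\}\d t<\infty$ for every $N$. For some positive $K\in L^1([0,T])$, all $x,y\in O$ and all $\mu,\nu\in\PO$,
\begin{align*}
&2\<b_t(x,\mu)-b_t(y,\nu),x-y\>+\|\sigma_t(x,\mu)-\sigma_t(y,\nu)\|_{HS}^2\\
&\qquad\le K(t)\{|x-y|^2+\hat\W_1(\mu,\nu)^2\},\\
&2\<b_t(x,\mu),x\>+\|\sigma_t(x,\mu)\|_{HS}^2\le K(t)(1+|x|^2).
\end{align*}
\item[$(A_2)$] There are $r_0\in(0,1]$ and $\alpha>0$ such that $\rho\in C^2(\partial_{r_0}O)$ and, for all $t$ and $\mu$,
$$|\sigma_t(\cdot,\mu)^*\nabla\rho|^2\ge\alpha^{-1},\qquad L_{t,\mu}\rho\le\alpha\qquad\text{on }O\cap\partial_{r_0}O.$$
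\end{enumerate}

\begin{thm}\label{T21}
Let $(A_1)$ and $(A_2)$ hold.
\begin{enumerate}
\item[$(1)$] Equation \eqref{E} is well-posed in $\PO$, and for every $p\ge1$,
\begin{equation}\label{M}
\E\Big[\sup_{t\le T}|X_t|^p\Big|\F_0\Big]\le C_p(1+|X_0|^p).
\end{equation}
\item[$(2)$] For all $\gamma,\gamma'\in\PO$,
$$\sup_{t\le T}\hat\W_1(P_t^{D*}\gamma,P_t^{D*}\gamma')\le C\hat\W_1(\gamma,\gamma').$$
\end{enumerate}
\end{thm}

In what follows, $X$ and $Y$ solve \eqref{EM} for flows $\mu$ and $\nu$, with the same Brownian motion. For fixed $t\in[0,T]$ we write
$$S:=t\wedge\tau(X)\wedge\tau(Y),\qquad\Delta_s:=\D(\mu_s,\nu_s).$$
The next lemma is the entire boundary argument. Put $k:=3+2\alpha^2r_0$ and $h:=1-(1-\rho/r_0)_+^k$, so that
\begin{equation}\label{h}
1\wedge\rho\le h\le\frac k{r_0}(1\wedge\rho).
\end{equation}

\begin{lem}\label{L22}
Under $(A_2)$, the processes $h(X)$ and $h(Y)$ are supermartingales, and
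$$\hat\W_1(\L^O_{X_t},\L^O_{Y_t})\le\frac k{r_0}\,\E\big[1\wedge|X_S-Y_S|\big].$$
\end{lem}

\begin{proof}
Since $k\ge3$, we have $h\in C^2(O)$. Where $\rho\ge r_0$, the derivatives of $h$ vanish. Elsewhere $v:=1-\rho/r_0$ lies in $(0,1]$, and
$$L_{s,\mu_s}h=\frac{kv^{k-2}}{r_0}\Big\{vL_{s,\mu_s}\rho-\frac{k-1}{2r_0}|\sigma^*\nabla\rho|^2\Big\}\le\frac{kv^{k-2}}{r_0}\Big\{\alpha-\frac{k-1}{2\alpha r_0}\Big\}\le0.$$
As $h$ is bounded and continuous on $\bar O$, It\^o's formula gives the first claim.

Let $B:=\{\tau(X)\wedge\tau(Y)\le t\}\in\F_S$. On $B$, one of the two processes lies on $\partial O$ from time $S$ on. By \eqref{h} and optional stopping,
\begin{align*}
\E\big[\1_B\{1\wedge c(X_t,Y_t)\}\big]&\le\E\big[\1_B\{h(X_t)+h(Y_t)\}\big]\\
&\le\E\big[\1_B\{h(X_S)+h(Y_S)\}\big]\le\frac k{r_0}\E\big[\1_B\{1\wedge|X_S-Y_S|\}\big].
\end{align*}
Outside $B$ we have $c(X_t,Y_t)=|X_S-Y_S|$. Now apply Lemma \ref{L11}(1).
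\end{proof}

We also need solvability and moment bounds for the frozen equation. These facts are used without proof in \cite{W}. We verify them after the proof of the theorem.

\begin{lem}\label{L23}
Under $(A_1)$ and $(A_2)$, equation \eqref{EM} has a pathwise unique strong solution for every flow and every initial value. Moreover, for some $K'\in L^1([0,T])$,
\begin{equation}\label{SG}
\|\sigma_t(x,\mu)\|^2_{HS}\le K'(t)\{1+|x|^2+\D(\mu,0)^2\}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{T21}]
By $(A_1)$ and It\^o's formula, Lemma \ref{L13}(1) applies to $Z_s=|X_{s\wedge S}-Y_{s\wedge S}|^2$ with $\kappa=K$ and $\varphi=\Delta$. So, with $r=2$,
\begin{equation}\label{ST}
\E\big[|X_S-Y_S|\,\big|\F_0\big]\le C|X_0-Y_0|+C\bigg(\int_0^tK(s)\Delta_s^r\d s\bigg)^{1/r}.
\end{equation}
Truncate at $1$ using Jensen's inequality, apply Lemma \ref{L22}, and take the infimum over $(X_0,Y_0)$ with $O$-distributions $\gamma,\gamma'$. This yields
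\begin{equation}\label{KEY}
\D\big((\Phi_\gamma\mu)_t,(\Phi_{\gamma'}\nu)_t\big)^r\le C\D(\gamma,\gamma')^r+C\int_0^tK(s)\D(\mu_s,\nu_s)^r\d s.
\end{equation}
For $\gamma=\gamma'$ this is $(H_2)$, while $(H_1)$ is trivial because $V=1$. Theorem \ref{T12} gives well-posedness. Applying \eqref{KEY} to the two fixed points and using Gronwall's inequality, we obtain (2). Finally, by $(A_1)$ and \eqref{SG}, Lemma \ref{L13}(2) applies to $Z=1+|X|^2$ with $\varphi=0$ and gives \eqref{M}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L23}]
(a) Local bounds. Taking $y=x$ and $\nu=0$ in $(A_1)$ gives
\begin{equation}\label{S0}
\|\sigma_t(x,\mu)-\sigma_t(x,0)\|_{HS}^2\le K(t)\D(\mu,0)^2.
\end{equation}
Let $r_1:=r_0/2$. Put ${\bf n}(x):=\nabla\rho(x)$ if $\rho(x)\le r_1$, and ${\bf n}(x):=0$ otherwise. Integral curves of $\nabla\rho$ in $\partial_{r_0}O$ have unit speed and $\rho$ grows at unit rate along them, so they are segments. Hence
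\begin{equation}\label{BALL}
\bar B(x+r_1{\bf n}(x),r_1)\subset O,\qquad x\in O.
\end{equation}
For a unit vector $e$, use $(A_1)$ with $y=x+r_1({\bf n}(x)-e)$ and $\nu=0$:
$$2r_1\<b_t(x,\mu),e-{\bf n}(x)\>\le4r_1|b_t(y,0)|+K(t)\{1+\D(\mu,0)^2\}.$$
Also, $(A_2)$ gives $\<b,{\bf n}\>\le\alpha+C_N\|\sigma\|^2$ on $O_N$. Therefore, for every flow,
\begin{equation}\label{LB}
\int_0^T\sup_{O_N}\{|b_t(\cdot,\mu_t)|+\|\sigma_t(\cdot,\mu_t)\|^2\}\d t<\infty.
\end{equation}

(b) Solvability. Exhaust $O$ by relatively compact open sets $U_n$. After a cut-off outside $U_n$ and a deterministic time change, the coefficients are bounded and continuous in $x$. So a weak solution stopped on leaving $U_n$ exists \cite[Theorem 6.1.7]{SV}. It is pathwise unique by monotonicity, hence strong by the Yamada--Watanabe theorem. These solutions are consistent in $n$. They are a.s. bounded uniformly in $n$, by the growth condition and Lemma \ref{L13}(1) for $1+|X|^2$ stopped on leaving a large ball. By \eqref{LB}, the integrals in \eqref{EM} converge up to the limit of the exit times. If all exit times are at most $T$, the limit point lies on $\partial O$. This gives the unique solution.

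(c) Growth of $\sigma$. Let $F_t:=\|\sigma_t(\cdot,0)\|_{HS}^2$ and $I(\mu):=\int_0^T\mu_t(F_t)\d t$. By \eqref{SA} and \eqref{S0}, $I$ is finite on the set of continuous flows as in \eqref{SA} with $\mu_t(1+|\cdot|^2)\le1$. It is bounded there, since $I(\mu^n)\ge2^n$ would give $I(\sum_n2^{-n}\mu^n)=\infty$. Let $(x_j)$ be dense in $O$, and take
$$\mu_t=\sum_{j\le n}\frac{w_j(t)}{1+|x_j|^2}\,\delta_{x_j},$$
with $w$ a continuous map into the probability simplex. By mollification and Fatou's lemma, the bound extends to measurable $w$. Choosing the best index at each $t$ and letting $n\to\infty$ shows that $\sup_xF_t(x)/(1+|x|^2)$ is integrable in $t$. With \eqref{S0}, this proves \eqref{SG}.
\end{proof}

\paragraph{Remark 2.1.} (1) The surviving mass can jump. Let $O=(0,\infty)$, $T=1$, $\sigma=1$, $X_0=2$ and $\ell_t=(1-t)^{1/4}$. Put $b_t(x)=4\ell_t'\{1\wedge(x/\ell_t-2)_+\}$ for $t<1$, and $b_1=0$. Then \eqref{SA}, $(A_1)$ and $(A_2)$ hold. With positive probability, $|W_t-W_s|\le|t-s|^{1/4}$ for all $s,t\le1$. Consider this event. If $\tau(X)<1$, the last $s<\tau(X)$ with $X_s=2\ell_s$ gives $X_{\tau(X)}\ge\ell_s>0$. If $\tau(X)>1$, the last $s<1$ with $X_s=3\ell_s$ gives $X_1\le3\ell_s-4\ell_s+\ell_s=0$. Both are impossible, so $\P(\tau(X)=1)>0$.

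(2) Assumption \eqref{SA} was used only for \eqref{SG}, and hence only for \eqref{M}. There it cannot simply be dropped. On $O=(\e,\infty)$, let $\sigma=x\log x$ and $b=-\frac12x\log^2x$. Then $2b'+(\sigma')^2=1$ and $2xb+\sigma^2=0$, and $(A_1)$, $(A_2)$ hold. If \eqref{M} held for $p=2$, then $X_t^2/X_0^2$ would be a martingale. Under the measure with this density, $U=\log X$ solves $\d U=U^2\d t+U\d\tilde W$ until killed. Thus $U_t=G_t/(U_0^{-1}-\int_0^tG_s\d s)$ with $G_t=\e^{\tilde W_t-t/2}$. For $U_0>2+2/T$, this explodes before $T$ on $\{\inf_{[0,T]}G\ge\frac12\}$ without being killed, a contradiction.

\subsection{The distance $\W_1$}

\begin{enumerate}
\item[$(B_1)$] Condition $(A_1)$ holds on $\PO^1$, with $\W_1$ in place of $\hat\W_1$ and $1+|x|^2+\|\mu\|_1^2$ in place of $1+|x|^2$.
\item[$(B_2)$] For an increasing function $\alpha\ge1$, condition $(A_2)$ holds with the constant $\alpha(\|\mu\|_1)$, and for $x\in O$, $y\in\partial O$,
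$$2\<b_t(x,\mu),x-y\>+\|\sigma_t(x,\mu)\|_{HS}^2\le K(t)\alpha(\|\mu\|_1)(1+|x-y|^2).$$
\end{enumerate}

\begin{thm}\label{T24}
Let $(B_1)$ and $(B_2)$ hold.
\begin{enumerate}
\item[$(1)$] Equation \eqref{E} is well-posed in $\PO^1$, and for every $p\ge1$,
$$\E\Big[\sup_{t\le T}|X_t|^p\Big|\F_0\Big]\le C_p\big(1+|X_0|+\E[\1_O(X_0)|X_0|]\big)^p.$$
\item[$(2)$] If $\alpha$ is bounded, then $\sup_{t\le T}\W_1(P_t^{D*}\gamma,P_t^{D*}\gamma')\le C\W_1(\gamma,\gamma')$ for $\gamma,\gamma'\in\PO^1$.
\end{enumerate}
\end{thm}

The same barrier controls the untruncated distance.

\begin{lem}\label{L25}
Let $(A_2)$ hold along the flows $\mu,\nu$. Suppose that
$$\d|X_s-y|^2\le\kappa_s(1+|X_s-y|^2)\d s+\d M_s^y,\qquad y\in\partial O,$$
where $\kappa\ge0$ and $\E[\exp\int_R^T\kappa_s\d s\,|\F_R]\le C_1$ for all stopping times $R\le T$. Suppose the same for $Y$. Then
$$\W_1(\L^O_{X_t},\L^O_{Y_t})\le C(\alpha,r_0,C_1)\,\E|X_S-Y_S|.$$
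\end{lem}

\begin{proof}
Let $R:=t\wedge\inf\{s\ge S:\rho(X_s)\ge r_0\}$. Apply Lemma \ref{L13}(1) to $1+|X-y|^2$, and take the infimum over a countable dense set of $y\in\partial O$. This gives $\E[\rho(X_t)|\F_R]\le C(1+\rho(X_R))$. Since either $R=t$ or $\rho(X_R)\ge r_0$, it follows that
$$\E[\rho(X_t)|\F_R]\le C\rho(X_R)\le C\{\rho(X_S)+h(X_R)\}.$$
The last step holds because either $R=S$ or $\rho(X_R)\le r_0\le1$. Optional stopping and \eqref{h} give $\E[\rho(X_t)|\F_S]\le C\rho(X_S)$, and likewise for $Y$. Conclude as in Lemma \ref{L22}, with $\rho$ in place of $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T24}]
Along a flow with $\mu_t(V)\le N$, condition $(A_2)$ holds with the constant $\alpha(N)$, and $\W_1(\mu_t,0)\le C\mu_t(V)$ is bounded. So the proof of Lemma \ref{L23} applies with $\D=\W_1$. By $(B_1)$ and \eqref{SG}, $V$ is a Lyapunov weight, with $Z=1+|X|^2$.

Estimate \eqref{ST} holds as before. Lemma \ref{L25} with $\kappa=\alpha(N)K$ turns it into \eqref{KEY}, with a constant depending on $N$ only through $\alpha(N)$. Theorem \ref{T12} and \eqref{MV} give (1). If $\alpha$ is bounded, \eqref{KEY} and Gronwall's inequality give (2).
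\end{proof}

\section{Singular coefficients with distribution dependent noise}

Here the coefficients are defined for all $x\in\R^d$. Let $\tilde L_p^q$ be the space of functions on $[0,T]\times\R^d$ with
$$\|f\|_{\tilde L_p^q}:=\sup_{z\in\R^d}\bigg(\int_0^T\|f(t,\cdot)\1_{B(z,1)}\|_{L^p}^q\d t\bigg)^{1/q}<\infty,$$
and let $\mathscr K:=\{(p,q):p,q>2,\ d/p+2/q<1\}$. Fix $K>0$ and functions $1\le f_i\in\tilde L_{p_i}^{q_i}$ with $(p_i,q_i)\in\mathscr K$, $0\le i\le l$. The conditions below follow from those of \cite{W} by taking constant flows.

\subsection{Solutions in $\PO$}

\begin{enumerate}
\item[$(C_1)$] $\|a\|+\|a^{-1}\|\le K$, and $a$ is uniformly continuous in $x$, uniformly in $(t,\mu)$.
\item[$(C_2)$] $b_t(x,\mu)=b_t^{(0)}(x,\mu)+b_t^{(1)}(x)$, where $|b^{(0)}|\le f_0$, $|b_t^{(1)}(0)|\le K$ and $b_t^{(1)}$ is $K$-Lipschitz. The weak gradient of $\sigma$ satisfies $\|\nabla\sigma\|\le\sum_{i=1}^lf_i$.
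\item[$(C_3)$] $|b_t(x,\mu)-b_t(x,\nu)|+\|\sigma_t(x,\mu)-\sigma_t(x,\nu)\|\le\hat\W_1(\mu,\nu)\sum_{i=0}^lf_i(t,x)$.
\end{enumerate}

\begin{thm}\label{T31}
Under $(C_1)$--$(C_3)$ and $(A_2)$, all conclusions of Theorem \ref{T21} hold.
\end{thm}

We use four known facts from \cite[Theorem 1.1, Section 3, Lemmas 2.1 and 4.1]{XXZZ}; see \cite[Section 2]{Ren} for rectangular $\sigma$ and $l\ge2$. They concern an SDE on $\R^d$ with neither killing nor distribution dependence, whose coefficients satisfy $(C_1)$ and $(C_2)$ with $b^{(1)}=0$. Let $L_t$ be its generator. The constants depend on the coefficients only through the data in these conditions.
\begin{enumerate}
\item[$(F_1)$] There is a pathwise unique strong solution. Since a solution up to a stopping time can be continued, such a solution is also unique.
\item[$(F_2)$] If $(p,q)\in\mathscr K$, then $\E[\exp\int_R^Tg(s,X_s)^2\d s\,|\F_R]\le C(\|g\|_{\tilde L_p^q})$. This Krylov--Khasminskii estimate passes from deterministic times $R$ to stopping times by approximation from above.
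\item[$(F_3)$] For each $\varepsilon>0$ there are $\lambda>0$ and a continuous $u:[0,T]\times\R^d\to\R^d$ with
$$(\partial_t+L_t)u=\lambda u-b,\qquad\|u\|_\infty+\|\nabla u\|_\infty<\varepsilon,\qquad\lambda+\|\nabla^2u\|_{\tilde L_{p_0}^{q_0}}\le C_\varepsilon.$$
It\^o's formula applies to $u$ along the solution of any equation of this class.
\item[$(F_4)$] The spatial maximal operator $\mathscr M$ over balls of radius at most $1$ is bounded on $\tilde L_p^q$ for $p,q>1$. For bounded weakly differentiable $g$ and a.e. $x,y$,
$$|g(x)-g(y)|\le C|x-y|\{\mathscr M|\nabla g|(x)+\mathscr M|\nabla g|(y)+\|g\|_\infty\}.$$
\end{enumerate}

\begin{lem}\label{L32}
Under the assumptions of Theorem \ref{T31}, equation \eqref{EM} has a pathwise unique strong solution, which satisfies \eqref{M}. Estimate \eqref{ST} holds for some $r\ge2$ with $K(s)\equiv1$. For all $\lambda>0$ and stopping times $R\le T$,
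\begin{equation}\label{KH}
\E\bigg[\exp\bigg(\lambda\int_R^T\1_{\{s<\tau(X)\}}f_0(s,X_s)^2\d s\bigg)\bigg|\F_R\bigg]\le C_\lambda.
\end{equation}
\end{lem}

\begin{proof}
(a) Suppose first that $b^{(1)}=0$. Solve the frozen equations on $\R^d$ by $(F_1)$; the killed solutions are obtained by stopping. Then \eqref{KH} follows from $(F_2)$. As in \cite{HW}, take $u$ from $(F_3)$ for the flow $\mu$ and $\varepsilon=\frac12$, and put $\Theta_s(x):=x+u_s(x)$. Then
\begin{align*}
\d\Theta_s(X_s)&=\lambda u_s(X_s)\d s+\nabla\Theta_s(X_s)\sigma_s(X_s,\mu_s)\d W_s,\\
\d\Theta_s(Y_s)&=\{\lambda u_s+(L_{s,\nu_s}-L_{s,\mu_s})\Theta_s\}(Y_s)\d s+\nabla\Theta_s(Y_s)\sigma_s(Y_s,\nu_s)\d W_s.
\end{align*}
The first equation has bounded coefficients, which gives \eqref{M}.

Let $g:=\|\nabla^2u\|+\sum_{i=0}^lf_i$ and $G_s:=(g+\mathscr Mg)(s,X_s)+(g+\mathscr Mg)(s,Y_s)$. By $(C_3)$ and $(F_4)$, the two drifts differ by at most $C|X_s-Y_s|+CG_s^2\Delta_s$. The two noise coefficients differ by at most $CG_s(|X_s-Y_s|+\Delta_s)$. Null sets play no role, by $(F_2)$. So $Z_s:=|\Theta_s(X_s)-\Theta_s(Y_s)|^2$, which is comparable to $|X_s-Y_s|^2$, satisfies
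$$\d Z_s\le\kappa_s(Z_s+\Delta_s^2)\d s+\d M_s,\qquad\kappa_s:=CG_s^2\ge1.$$
Choose $\theta>1$ with $(p_i/\theta,q_i/\theta)\in\mathscr K$ for all $i$, and let $r:=2\theta/(\theta-1)$. By $(F_2)$, $(F_4)$ and H\"older's inequality,
$$\E\Big[\e^{\int_0^T\kappa_s^\theta\d s}\Big|\F_0\Big]\le C,\qquad\E\bigg[\int_0^t\kappa_s\Delta_s^2\d s\bigg|\F_0\bigg]\le C\bigg(\int_0^t\Delta_s^r\d s\bigg)^{2/r}.$$
Lemma \ref{L13}(1), applied to $Z$ stopped at $S$, gives \eqref{ST}.

(b) In general, we remove $b^{(1)}$ by its flow, a device used in \cite{YZ}. First we check that
\begin{equation}\label{B1}
\sup_{z\in O}\int_0^T|b_t^{(1)}(z)|\d t<\infty.
\end{equation}
Otherwise the supremum is infinite on every neighbourhood of some $t_0\in[0,T]$. Then there are $z_n\in O$ and continuous $w_n:[0,T]\to[0,1]$, vanishing outside $\{0<|t-t_0|<1/n\}$, with $\int_0^Tw_n(t)|b_t^{(1)}(z_n)|\d t\ge2^n$. Let $\pi_n$ be the uniform distribution on the ball \eqref{BALL} for $x=z_n$, and let $\mu_t:=\sum_n2^{-n}w_n(t)\pi_n$. Each $\mu_t$ has bounded support. We have $\int_0^T\mu_t(f_0(t,\cdot))\d t<\infty$ and $\int_0^T\mu_t(|b_t^{(1)}|)\d t=\infty$, contrary to \eqref{SA}.

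Let $\chi:=(1-{\rm dist}(\cdot,O))_+$. Replace $b^{(0)}$ by $\chi b^{(0)}$ and $\sigma$ by the matrix $(\chi\sigma,(1-\chi)I)$, adding $d$ independent coordinates to $W$. The killed equation is unchanged, and $(C_1)$--$(C_3)$ hold with a larger $K$ and with $C(1+\chi f_i)$ in place of $f_i$.

Let $\beta_t$ be the convolution of $b_t^{(1)}$ with a smooth compactly supported probability density, and let $\psi_t$ be the flow of $\dot x=\beta_t(x)$. Then $\beta-b^{(1)}$ and $\psi_t(0)$ are bounded, and so are the first three spatial derivatives of $\psi_t$ and $\psi_t^{-1}$. By \eqref{B1} and Gronwall's inequality, a trajectory which meets $\{\chi>0\}$ has diameter at most $C$. So each tube $\bigcup_t\psi_t(B(z,1))$ either misses $\{\chi>0\}$ or lies in a ball of fixed radius. Hence $(\chi f_i)(t,\psi_t(x))$ belongs to $\tilde L_{p_i}^{q_i}$.

By It\^o's formula, the change of variables $x\mapsto\psi_t^{-1}(x)$ turns the equation on $\R^d$ into one with drift and noise coefficient
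$$\big\{\nabla\psi_t^{-1}(b_t-\beta_t)+\tfrac12{\rm tr}(a_t\nabla^2\psi_t^{-1})\big\}\circ\psi_t,\qquad\{\nabla\psi_t^{-1}\sigma_t\}\circ\psi_t.$$
These satisfy $(C_1)$--$(C_3)$ with $b^{(1)}=0$. The estimates in (a) transfer back because $\psi_t$ is uniformly bi-Lipschitz. We also obtain weak existence and pathwise uniqueness for \eqref{EM}, hence a strong solution driven by the original $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T31}]
Lemma \ref{L32} supplies the frozen solutions, \eqref{M} and \eqref{ST}. Lemma \ref{L22} then gives \eqref{KEY}, and we conclude as in Theorem \ref{T21}.
\end{proof}

\paragraph{Remark 3.1.} Step (b) is included because $(F_2)$ fails for a general Lipschitz $b^{(1)}$. For $\d X=X\d t+\d W$ and $X_0=n$, the functions $g_n=n^{1/q}\1_{\{|x-n\e^t|\le1\}}$ are bounded in $\tilde L_p^q$, while $\E\int_0^Tg_n(t,X_t)^2\d t$ is of order $n^{2/q}$.

\subsection{Solutions in $\PO^1$}

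\begin{enumerate}
\item[{\bf (D)}] For an increasing function $\alpha>0$, conditions $(C_1)$--$(C_3)$ hold on $\PO^1$ with the following changes: $\W_1$ replaces $\hat\W_1$, and $\alpha(\|\mu\|_1)$ replaces $K$ in $(C_1)$ and is added to the bounds on $b^{(0)}$ and $\nabla\sigma$. Moreover, $\rho\in C_b^2(\partial_{r_0}O)$ for some $r_0\in(0,1]$, and
\begin{align*}
&\<b_t(x,\mu),\nabla\rho(x)\>\le\alpha(\|\mu\|_1),\qquad x\in\partial_{r_0}O,\\
&\<b_t(x,\mu),x-y\>\le\alpha(\|\mu\|_1)\{f_0(t,x)^2+|x-y|^2\},\qquad x\in O,\ y\in\partial O.
\end{align*}
\end{enumerate}

\begin{thm}\label{T33}
Under {\bf (D)} with bounded $\alpha$, all conclusions of Theorem \ref{T24} hold.
\end{thm}

\begin{proof}
Since $|\nabla\rho|=1$ and $\nabla^2\rho$ is bounded on $\partial_{r_0}O$, condition $(A_2)$ holds. The proof of Lemma \ref{L32} applies unchanged with $\D=\W_1$. By \eqref{KH} and the last inequality in {\bf (D)}, Lemma \ref{L25} applies with $\kappa_s=C\1_{\{s<\tau(X)\}}f_0(s,X_s)^2$. Together with \eqref{ST}, it gives \eqref{KEY}. The bound \eqref{M} for frozen solutions gives $(H_1)$ and the moment estimate. Conclude by Theorem \ref{T12} and Gronwall's inequality.
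\end{proof}

\paragraph{Remark 3.2.} In \cite[Section 3.2]{W}, existence is also asserted for unbounded $\alpha$. This is false. Let $O=(0,\infty)$, $T=1$, $\sigma=1$ and $\eta:=\P(\sup_{t\le1}|W_t|<1)$. Let $\theta:[0,1]\to[0,1]$ be Lipschitz, equal to $0$ on $[0,\eta/2]$ and to $1$ on $[\eta,1]$. Put $b_1=0$ and, for $t<1$,
$$z_t:=\frac2{(1-t)^3},\qquad g_t(x):=1\wedge\frac{2x}{z_t},\qquad b_t(x,\mu):=z_t'\,\theta(\mu(g_t))\1_{\{|x-z_t|\le1\}}.$$

The $\W_1$-Lipschitz constant of $b_t(x,\cdot)$ is at most $C(z_t'/z_t)\1_{\{|x-z_t|\le1\}}$. This lies in $\tilde L_4^4$, because $(z_t'/z_t)^4=\frac{27}2z_t'$. If $b_t(\cdot,\mu)\ne0$, then $z_t\le4\|\mu\|_1/\eta$, so $|b|\le C\|\mu\|_1^{4/3}$. Thus {\bf (D)} holds. So does \eqref{SA}, since by tightness $\mu_t(g_t)\to0$ as $t\uparrow1$ for the flows considered there.

Let $X$ start at $2$ and solve the killed equation with drift $z_t'\1_{\{|x-z_t|\le1\}}$ on $[0,1)$. On $\{\sup_{t\le1}|W_t|<1\}$ we have $X_t=z_t+W_t\ge z_t/2$. Hence $\L^O_{X_t}(g_t)\ge\eta$, and $X$ solves \eqref{E} on $[0,1)$. On each $[0,T']$ with $T'<1$ the drift is bounded, so $X$ is the only solution by Theorem \ref{T33}. It explodes at time $1$ with probability at least $\eta$.

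\section{Singular coefficients with distribution independent noise}

Now $\sigma_t(x,\mu)=\sigma_t(x)$, and $\partial O$ need not be regular. No boundary estimate is required in this case. We check the hypotheses of Theorem \ref{T12} by the arguments of \cite{Ren} and \cite[Section 4]{W}.

\begin{enumerate}
\item[{\bf (E)}] $\sigma$ extends to $\R^d$ and satisfies $(C_1)$ and $\|\nabla\sigma\|\le\sum_{i=1}^lf_i$. On $O$ we have $b_t(x,\mu)=b_t^{(0)}(x)+b_t^{(1)}(x,\mu)$, where $|b^{(0)}|\le f_0$ and $b^{(1)}_t(x,0)$ is bounded on each $[0,T]\times O_N$. The function $1\le V\in C^2(\R^d)$ has compact sublevel sets. For some $\varepsilon>0$, the function $H(x):=\sup_{B(x,\varepsilon)}\{|\nabla V|+\|\nabla^2V\|\}$ satisfies, for $x\in O$ and $\mu,\nu\in\PO^V$,
\begin{align*}
&H(x)\le KV(x),\qquad|b_t(x,\mu)-b_t(x,\nu)|\le K\|\mu-\nu\|_V,\\
&\<b_t^{(1)}(x,\mu),\nabla V(x)\>+\varepsilon|b_t^{(1)}(x,\mu)|H(x)\le K\{V(x)+\mu(V)\}.
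\end{align*}
\end{enumerate}

\begin{thm}
Under {\bf (E)}, equation \eqref{E} is well-posed in $\PO^V$, and \eqref{MV} holds.
\end{thm}

\begin{proof}
(a) Set $b^{(0)}=b^{(1)}=0$ outside $O$, and decrease $\varepsilon$ so that $K\varepsilon\le\frac12$. Along a flow $\mu$, the drift $b^{(1)}$ is locally bounded. By $(F_1)$, equation \eqref{EM} has a unique solution until it leaves any given ball. Take $u$ from $(F_3)$ for the coefficients $(b^{(0)},\sigma)$, and put $U_t:=X_t+u_{t\wedge\tau(X)}(X_t)$. Then $|V(U_t)-V(X_t)|\le\frac12V(X_t)$, and before killing,
$$\d U_t=\{\lambda u+(I+\nabla u)b^{(1)}\}(X_t)\d t+\{(I+\nabla u)\sigma\}(X_t)\d W_t.$$
Since $\|u\|_\infty+\|\nabla u\|_\infty<\varepsilon$, the drift of $V(U_t)$ is at most
$$\big\{\<b^{(1)},\nabla V\>+\varepsilon|b^{(1)}|H+CH\big\}(X_t)\le C\{V(X_t)+\mu_t(V)\}.$$
Its noise coefficient is bounded by $CV(X_t)$. So Lemma \ref{L13}(2) applies to $Z=V(U)^2$, uniformly in the ball. As $V$ has compact sublevel sets, the solution does not explode, and $V$ is a Lyapunov weight.

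(b) It remains to prove $(H_2)$. Let $\mu_t(V),\nu_t(V)\le N$, and put
$$\xi_s:=\1_{\{s<\tau(X)\}}(\sigma_s^*a_s^{-1})(X_s)\{b_s(X_s,\nu_s)-b_s(X_s,\mu_s)\}.$$
Then $|\xi_s|\le C\Delta_s\le2CN$. The exponential martingale $\mathscr E$ of $\int_0^\cdot\<\xi_s,\d W_s\>$ therefore satisfies
$$\E[(\mathscr E_t-1)^2|\F_0]\le\e^{C\int_0^t\Delta_s^2\d s}-1\le C_N\int_0^t\Delta_s^2\d s.$$
By Girsanov's theorem, under $\mathscr E_T\P$ the process $X$ solves \eqref{EM} for the flow $\nu$, with the same initial law. The conditional Cauchy--Schwarz inequality and (a) give
\begin{align*}
\|(\Phi_\gamma\mu)_t-(\Phi_\gamma\nu)_t\|_V&\le\E\big[\1_O(X_0)V(X_t)|\mathscr E_t-1|\big]\\
&\le C_N\{\gamma(V)+N\}\bigg(\int_0^t\Delta_s^2\d s\bigg)^{1/2}.
\end{align*}
This is $(H_2)$, and Theorem \ref{T12} applies.
\end{proof}

\paragraph{Remark 4.1.} Since $V\ge1$, estimate \eqref{MV} gives the bound $c_pV(X_0)^p$ stated in \cite[Section 4]{W}, with $c_p$ depending on $\gamma(V)$ as in the proof there. This dependence is necessary. Let $O=(0,\infty)$, $\sigma=1$, $V=\sqrt{1+x^2}$ and $b(\mu)=\int_0^\infty(\mu((s,\infty))-\frac14)_+\d s$. Then \eqref{SA} and {\bf (E)} hold. For $\gamma=\frac12(\delta_1+\delta_n)$ and large $n$, the drift is at least $n/16$ on $[0,T]$. Hence $\E[X_T|X_0=1]\to\infty$ as $n\to\infty$.

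\end{document}
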